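# Equations, a closed formula and a universal cubic for classical r-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burban and Galinat attach a solution of the classical Yang–Baxter equation (CYBE) to an acyclic sheaf of Lie algebras on a Weierstrass cubic. We extend this construction to arbitrary base rings and prove that it is bijective over every reduced ring, in any characteristic in which the Killing form is non-degenerate. Bijectivity fails over an Artinian ring. Over $\mathbb C$ we determine the parameter space of all such sheaves. Outside types $A_1,A_2,B_2$ it is an explicit intersection of quadrics, because the lowest-order term of the CYBE implies the whole equation. We also evaluate all the resulting r-matrices, whether elliptic, trigonometric or rational, by one formula.

## 1. Introduction

### Known results

Let $\mathfrak g$ be a simple complex Lie algebra, $E$ a Weierstrass cubic and $\mathcal A$ a coherent sheaf of Lie algebras on $E$. Assume:

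1. $H^0(E,\mathcal A)=H^1(E,\mathcal A)=0$;
2. the fibres of $\mathcal A$ at smooth points are isomorphic to $\mathfrak g$;
3. the stalk at the singular point, if there is one, is isotropic for the residue of the Killing form.

The main theorem of Burban and Galinat [BG, Result A] attaches to $(E,\mathcal A)$ a non-degenerate skew-symmetric solution $\rho$ of the CYBE. By Belavin and Drinfeld [BD1, BD2], such solutions are elliptic, trigonometric or rational.

All elliptic and rational solutions come from a pair $(E,\mathcal A)$ [BH, BG]. So do all trigonometric ones, by Polishchuk [P1] and Abedin–Burban [AB]. The strongest result I know is Abedin's [Ab]: over any field of characteristic zero, every formal r-matrix comes from such a pair. Particular families over the Weierstrass family were constructed in [BH].

These results do not describe the scheme of all solutions or give a uniform formula for them. They also leave open arbitrary families and positive characteristic. We settle these points.

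### Result A and its converse over a base

Rings are commutative and Noetherian. Let $\mathfrak g$ be a Lie algebra over a ring $\Lambda$, free of rank $d$, with perfect Killing form $(\,,)$ and simple geometric fibres. An example is $\mathfrak{sl}_n$ when $2n$ is invertible. Fix $\omega=dz/\lambda(z)$ with $\lambda\in\Lambda[[z]]^\times$.

Identify $a\otimes b$ with the operator $c\mapsto (b,c)a$, and write $P^*$ for the adjoint of $P$. Consider series
$$R(x,y)=\frac{\lambda(y)}{x-y}+S(x,y),\qquad S\in \operatorname{End}(\mathfrak g)[[x,y]].$$
With $R_{ij}=R(x_i,x_j)$, put
$$\Phi(a,b)=[R_{12}a,R_{13}b]-R_{12}[a,R_{23}b]-R_{13}[R_{32}a,b].$$
Call $R$ *skew* if $R(x,y)^*=-R(y,x)$. In that case $\Phi(a,b)$ is the left side of the CYBE, contracted with $a,b$ in the last two factors. A *formal r-matrix* is a skew $R$ with $\Phi=0$.

A *framed datum* consists of the following.

* A Weierstrass cubic $E/\Lambda$, possibly singular, with section at infinity $p$. Its completion along $p$ is identified with $\Lambda[[z]]$ so that $\omega$ is a unit multiple of the invariant differential.
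* A $\Lambda$-flat coherent sheaf of Lie algebras $\mathcal A$ on $E$ with $H^0=H^1=0$, and an isomorphism $\widehat{\mathcal A}_p\cong\mathfrak g[[z]]$. The Killing form of $\mathfrak g[[z]]$ is required to extend to a pairing $\mathcal A\otimes\mathcal A\to\mathcal O_E$.

**Theorem 1.** *Over any ring $\Lambda$, a framed datum defines a formal r-matrix and is determined by it up to isomorphism. If $\Lambda$ is reduced, every formal r-matrix arises in this way.*

We call the r-matrices that come from framed data *geometric*.

### The scheme of all solutions

In the remaining statements $\mathfrak g$ is a simple complex Lie algebra, scalars are extended to a $\mathbb C$-algebra $\Lambda$, and $\omega=dz$. A *gauge transformation* is an automorphism $\varphi$ of $\mathfrak g[[z]]$ over $\Lambda[[z]]$. It acts by $R\mapsto\varphi(x)R\,\varphi(y)^{-1}$.

For an orthonormal basis $e_i$ and $P,Q\in\operatorname{End}(\mathfrak g)$, define
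$$(P*Q)c=\sum_i[Pe_i,Q[e_i,c]],\qquad K(P)=1*P .$$
Let $V\subset\mathfrak{so}(\mathfrak g)=\bigwedge^2\mathfrak g$ be the kernel of the bracket. Put $U=V$ if $\mathfrak g\ne\mathfrak{sl}_2$. For $\mathfrak{sl}_2$, let $U$ be the five-dimensional space of traceless symmetric operators.

For $\xi\in U\otimes\Lambda$, let $R^\xi(u)=u^{-1}+\sum_{n\ge0}R_nu^n$ be the solution of $R'=-R*R$, that is, of
$$(n+2K)R_n=-\sum_{i+j=n-1}R_i*R_j\qquad(i,j\geq 0).\tag{1}$$
The initial condition is $R_0=\xi$, except for $\mathfrak{sl}_2$, where it is $R_0=0$, $R_1=\xi$. We show in §4.1 that $R^\xi$ exists and is unique. We write $A=R_0$ and $B=R_1$.

**Theorem 2.** *Every formal r-matrix over $\Lambda$ is carried to the form $R^\xi(x-y)$ by a unique gauge transformation with $\varphi(0)=1$. Conversely:*

(a) *If $\mathfrak g$ is not of type $A_1,A_2,B_2$, then $R^\xi(x-y)$ is an r-matrix if and only if, for all $a,b\in\mathfrak g$,*
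$$[Aa,Ab]-A[Aa,b]-A[a,Ab]+[Ba,b]+[a,Bb]+B[a,b]=0.\tag{2}$$
*Here $B=-(1+2K)^{-1}(A*A)$, so these are homogeneous quadratic equations in $A\in V$.*

(b) *In types $A_2,B_2$, it is an r-matrix if and only if the terms of $\Phi$ of degree $0$ and $1$ in the $x_i$ vanish. These equations are quadratic and cubic in $A$.*

(c) *In type $A_1$, it is always an r-matrix.*

Let $Z\subset U$ be the subscheme defined by these equations. It represents formal r-matrices modulo gauge transformations with $\varphi(0)=1$.

**Theorem 3.** *Let $\xi\in Z(\Lambda)$ and $R=R^\xi$. Then $R(x-y)$ is geometric if and only if $AB=BA$. In particular, $AB=BA$ whenever $\Lambda$ is reduced.*

*Suppose $AB=BA$. Then all the $R_n$ commute, and the cubic is parametrized by a formal Weierstrass series $\wp=\wp(u;g_2,g_3)$ with $g_2,g_3\in\Lambda$. The operators*
$$X=A^2-2B,\qquad Y=6AB-2A^3-6R_2$$
*satisfy*
$$Y^2=4X^3-g_2X-g_3,\qquad R(u)R(-u)=X-\wp(u),\tag{3}$$
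*and*
$$R(u)=\frac1u\exp\left(Au+\int_0^u\Big(\frac1t+\frac{\wp'(t)-Y}{2(\wp(t)-X)}\Big)dt\right).\tag{4}$$

**Theorem 4.** *For $\mathfrak{sl}_3$ there is a non-geometric formal r-matrix over a local Artinian $\mathbb C$-algebra. Thus reducedness cannot be dropped from Theorem 1, and $Z$ is non-reduced for $\mathfrak{sl}_3$.*

For the original setting of [BG], we obtain the following.

**Corollary 5.** *Consider quadruples $(E,p,\omega,\mathcal A)$ over $\mathbb C$, where $(E,\mathcal A)$ satisfies conditions 1–3 and $\omega$ is a non-zero regular differential. Their isomorphism classes correspond bijectively to the $\operatorname{Aut}(\mathfrak g)$-orbits in $Z(\mathbb C)$. They are the fibres of one flat family over $Z_{\rm red}$. In a suitable trivialization, $\rho$ is given by (4). The invariants of $E$ are the coefficients*
$$g_2=-\tfrac{20}{d}\,[u^2]\operatorname{tr}R(u)R(-u),\qquad g_3=-\tfrac{28}{d}\,[u^4]\operatorname{tr}R(u)R(-u).$$

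For $\mathfrak g\neq\mathfrak{sl}_2$ these are invariant polynomials of degrees 4 and 6 in $A$. By [Ab, Theorem D], they decide whether the solution is elliptic, trigonometric or rational. We do not list the orbits: for $\mathfrak{sl}_n$ that problem is known to be wild (see [AB]).

**Sources of ideas.** The dictionary in §2 is standard. Recovering the curve from the multipliers of a Lagrangian subalgebra follows Ostapenko, [BG] and [Ab]. The use of Capelli polynomials to absorb traces is Razmyslov's [Ra]. The reduction to a function of $x-y$ goes back to [BD2], and §4.2 is the usual obstruction argument of deformation theory. In the scalar case, (4) is the Hermite–Lamé function that solves Calogero's functional equation [Kr]; such functions occur in Belavin's elliptic solution. Polishchuk [P2] proved a finite-type theorem for related $A_\infty$-moduli. Equation (2) is analogous to Reshetikhin's condition for the quantum equation, studied in [Q].

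## 2. Lagrangian subalgebras

Sections 2 and 3 work in the generality of Theorem 1. Put $\langle v,w\rangle=\operatorname{res}\,(v,w)\omega$ on $\mathfrak g((z))$. Let $W$ be the $\Lambda$-span of the coefficients of the series $R(z,y)a\in\mathfrak g((z))[[y]]$, for $a\in\mathfrak g$.

**Lemma 2.1.**

(a) *The map $R\mapsto W$ is a bijection onto the submodules with $\mathfrak g((z))=\mathfrak g[[z]]\oplus W$.*

(b) *$R$ is skew if and only if $W$ is isotropic, and then $W^\perp=W$.*

(c) *$\Phi$ is a power series. With $x_1=z$, the series $\Phi(a,b)$ is the $\mathfrak g[[z]]$-component of $[R(z,x_2)a,R(z,x_3)b]$. Hence $\Phi=0$ if and only if $W$ is a subalgebra.*

*Proof.* The coefficient of $y^n$ in $\lambda(y)^{-1}R(z,y)a$ is $az^{-n-1}$ plus a regular term, which can be prescribed arbitrarily and linearly in $a$. This proves (a).

Computing residues gives
$$\langle R(z,y)a,f\rangle=(a,f(y))\qquad(f\in\mathfrak g[[z]]),\tag{5}$$
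$$\langle R(z,x)a,R(z,y)b\rangle=(a,R(x,y)b)+(R(y,x)a,b).$$
The second identity gives the equivalence in (b). The first shows $W^\perp\cap\mathfrak g[[z]]=0$, so an isotropic $W$ equals $W^\perp$.

Along each diagonal $x_i=x_j$, two terms of $\Phi$ have a simple pole, and their residues cancel. So $\Phi$ is a power series. The sum of its last two terms, multiplied by $x_2-x_3$, lies in $W[[x_2,x_3]]$ and vanishes at $x_2=x_3$. Thus that sum lies in $W[[x_2,x_3]]$, proving (c). ∎

For $a\in\mathfrak g$ and $n\ge1$, let $a_{(n)}$ denote the element of $W$ with polar part $az^{-n}$.

## 3. Proof of Theorem 1

### 3.1. Weierstrass rings

Call a submodule $M\subset\Lambda((z))$ *full* if it contains $1$ and an element $f_n=z^{-n}+\cdots$ for every $n\ge2$. Call it *small* if each of its elements with at most a simple pole is constant. Subtracting leading terms gives:

$$\text{If } M\subset M',\ M \text{ is full and } M' \text{ is small, then } M=M', \text{ with basis } 1,f_2,f_3,\dots \tag{6}$$

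Suppose $M$ is full and small, and $\operatorname{res}(M\omega)=0$. Then
$$M^\perp=\{h:\operatorname{res}(hM\omega)=0\}$$
is also full and small. Indeed, it contains $1$, and orthogonality to $1,f_2,f_3,\dots$ successively determines the coefficients of $z^{-1},z,z^2,\dots$ in $h$ from its other coefficients.

A *Weierstrass ring* is a full and small subalgebra $\mathcal O$ with $\operatorname{res}(\mathcal O\omega)=0$. By (6), $\mathcal O^\perp=\mathcal O$.

Weierstrass rings are exactly the rings $\Gamma(E\setminus p,\mathcal O_E)$ of the cubics allowed in framed data. One direction is the residue theorem. For the other, the monomials $f_2^i$ and $f_2^if_3$ form a basis of $\mathcal O$, and expanding $f_3^2-f_2^3$ in this basis gives a Weierstrass equation. The parameter $f_2/f_3=z+\cdots$ identifies the completion along $p$ with $\Lambda[[z]]$. The invariant differential is $h\omega$ with $h$ a unit of $\Lambda[[z]]$ lying in $\mathcal O^\perp$, so $h\in\Lambda^\times$.

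For a formal r-matrix, set
$$\mathcal O_W=\Lambda+\operatorname{span}\{(v,w):v,w\in W\}.$$
This module is full: use $(a_{(1)},b_{(n-1)})$ with $(a,b)=1$. Isotropy gives $\operatorname{res}(\mathcal O_W\omega)=0$.

**Proposition 3.1.** *Isomorphism classes of framed data correspond bijectively to the formal r-matrices whose $W$ is a module over some Weierstrass ring. That ring is then $\mathcal O_W$.*

*Proof.* For a framed datum, local cohomology along $p$ gives the exact sequence
$$0\to H^0(\mathcal A)\to\Gamma(E\setminus p,\mathcal A)\to\mathfrak g((z))/\mathfrak g[[z]]\to H^1(\mathcal A)\to0.$$
So $W=\Gamma(E\setminus p,\mathcal A)$ is a subalgebra complementary to $\mathfrak g[[z]]$. It is a module over $\mathcal O=\Gamma(E\setminus p,\mathcal O_E)$, and it is isotropic because $(W,W)\subset\mathcal O$. Lemma 2.1 yields an r-matrix.

Conversely, let $W$ come from an r-matrix, and let $\mathcal OW\subset W$ for a Weierstrass ring $\mathcal O$. Isotropy gives $\mathcal O_W\subset\mathcal O^\perp=\mathcal O$. Hence $\mathcal O=\mathcal O_W$ by (6), so $E$ is unique.

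Put $f=f_2$. The double cover $f:E\to\mathbb P^1$ has affine charts with rings $\mathcal O$ and $\mathcal O'=\mathcal O[f^{-1}]\cap\Lambda[[z]]$. Set $W'=W[f^{-1}]\cap\mathfrak g[[z]]$. Let $a$ run through a basis of $\mathfrak g$. Leading terms show that

* $W$ is free over $\Lambda[f]$ on the elements $a_{(1)},a_{(2)}$;
* $W'$ is free over $\Lambda[f^{-1}]$ on the elements $f^{-1}a_{(1)},f^{-1}a_{(2)}$, and its completion is $\mathfrak g[[z]]$.

Thus $W$ and $W'$ glue to a sheaf of Lie algebras $\mathcal A$ with $f_*\mathcal A\cong\mathcal O_{\mathbb P^1}(-1)^{2d}$. It is therefore coherent, flat and acyclic. The Killing form takes values in $\mathcal O$ and $\mathcal O'$ on the two charts.

Finally, in any framed datum, $\mathcal A$ is the extension of the sheaf defined by $W$ whose sections have regular expansion at $p$. So $\mathcal A$ is unique. ∎

### 3.2. Fields

Let $\Lambda=k$ be a field of any characteristic, and let $L=k((z))$. We prove that, for every formal r-matrix,
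$$\mathcal O_W\text{ is small}\quad\text{and}\quad\mathcal O_W\subset\mathcal O_W^\perp.\tag{7}$$

Put $\mathsf M=\operatorname{End}_L\mathfrak g((z))$ and $\mathcal E=\{T\in\mathsf M:TW\subset W\}$. The algebra $\mathcal E$ contains $\operatorname{ad}W$, so it spans $\mathsf M$ over $L$ by Burnside's theorem. Moreover,
$$\mathcal E\cap z\operatorname{End}(\mathfrak g)[[z]]=0.\tag{8}$$
Indeed, such an operator sends each $a_{(1)}$ into $W\cap\mathfrak g[[z]]=0$, and the $a_{(1)}$ span $\mathfrak g((z))$ over $L$.

Let $J\subset\mathcal E$ be the $k$-span of the elements
$$c(w;T)=\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,T_0\operatorname{ad}(w_{\pi(1)})T_1\cdots\operatorname{ad}(w_{\pi(d)})T_d,$$
with $w_i\in W$ and $T_j\in\mathcal E$.

*The space $J$ is non-zero.* Choose $w_1,\dots,w_d\in W$ forming an $L$-basis, and linear forms $\ell_j$ on $\mathsf M$ with $\ell_j(\operatorname{ad}w_i)=\delta_{ij}$. Since $\mathsf M$ is a matrix algebra, each map $H\mapsto\ell_j(H)\cdot1$ is a sum of maps $H\mapsto PHQ$. So $1=\det(\ell_j(\operatorname{ad}w_i))\cdot 1$ is a sum of values $c(w;T)$ with $T_j\in\mathsf M$. By multilinearity, some value with all $T_j\in\mathcal E$ is non-zero.

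Consider the $k$-algebra $C=\{h\in L:hJ\subset J\}$. It has no non-zero element $h\in zk[[z]]$, since $h^n$ times a non-zero element of $J$ would contradict (8) for large $n$. Therefore
$$C_0=\{h\in C:\operatorname{res}h\omega=0\}$$
is small.

The expression $c$ is $L$-multilinear and alternating in $d$ vectors of a $d$-dimensional space. Hence
$$\operatorname{tr}(H)\,c(w;T)=\sum_i c(w_1,\dots,Hw_i,\dots,w_d;T).$$
So $\operatorname{tr}\mathcal E\subset C$. In particular, $(v,w)=\operatorname{tr}(\operatorname{ad}v\operatorname{ad}w)\in C$ for $v,w\in W$. Thus $\mathcal O_W\subset C_0$, and (6) gives $\mathcal O_W=C_0$.

By §3.1, $\mathcal O_W^\perp$ is full. Each $h\in\mathcal O_W^\perp$ satisfies $hW\subset W^\perp=W$ and $\operatorname{res}h\omega=0$, so it lies in $C_0$. By (6) again, $\mathcal O_W^\perp=C_0=\mathcal O_W$. This proves (7).

### 3.3. Reduced rings

Both assertions in (7) say that certain elements of $\Lambda$ vanish. Specializing $R$ and applying §3.2 shows that these elements vanish in every residue field. So (7) holds over a reduced ring.

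It follows that $\mathcal O_WW\subset W^\perp=W$. The identity $h(v,w)=(hv,w)$ then shows that $\mathcal O_W$ is a ring. It is a Weierstrass ring, and Proposition 3.1 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

From now on $\Lambda$ is a $\mathbb C$-algebra and $\omega=dz$.

### 4.1. Normal form

If $\mu:\mathfrak g\otimes\mathfrak g\to\mathfrak g$ is the bracket, then $P*Q=-\mu(P\otimes Q)\mu^*$. So $*$ is commutative and $(P*Q)^*=P^**Q^*$. Also $1*1=1$.

We have $K(P)=\sum_i\operatorname{ad}(e_i)P\operatorname{ad}(e_i)$. Thus $K=1-\frac12\mathrm{Cas}$, where $\mathrm{Cas}$ is the Casimir operator of $\operatorname{End}\mathfrak g\cong\mathfrak g\otimes\mathfrak g$. Let $\theta$ be the highest root and $h^\vee$ the dual Coxeter number. The largest eigenvalue of $\mathrm{Cas}$ is $2+2/h^\vee$, attained only on the summand of highest weight $2\theta$. Consequently:

$$K\text{ is diagonalizable with eigenvalues in }[-1/h^\vee,1],\text{ and fixes only scalars.}\tag{9}$$

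So $n+2K$ is invertible for $n\ge1$, except when $n=1$ and $\mathfrak g=\mathfrak{sl}_2$. In that case its kernel is $U$.

The Jacobi identity gives $K(a\otimes b-b\otimes a)=\operatorname{ad}[a,b]$, and $K$ acts by $\frac12$ on $\operatorname{ad}\mathfrak g$. Hence $K(V)=0$ and $\mathfrak{so}(\mathfrak g)=\operatorname{ad}\mathfrak g\oplus V$.

It follows that (1) has a unique solution $R^\xi$. The series $-R^\xi(-u)^*$ solves the same equation with the same initial data, so $R^\xi(x-y)$ is skew.

Now let $R$ be a formal r-matrix. Write $S(z,z)=\operatorname{ad}h(z)+A(z)$ with $A(z)\in V[[z]]$. A gauge transformation replaces $S(z,z)$ by
$$\varphi\,\big(S(z,z)+\varphi^{-1}\varphi'\big)\,\varphi^{-1}.$$
Conjugation by $\varphi$ preserves both summands of $\mathfrak{so}(\mathfrak g)$, and $\varphi^{-1}\varphi'$ is an inner derivation. So the result lies in $V[[z]]$ exactly when
$$\varphi'=-\varphi\operatorname{ad}h.\tag{10}$$
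This equation has a unique solution with $\varphi(0)=1$, and the solution is an automorphism because $\operatorname{ad}h$ is a derivation.

Apply this gauge transformation, so that $h=0$. Setting $x_1=x$ and $x_2=x_3=y$ in $\Phi=0$ gives
$$[Ra,Rb]=(\partial_yR)[a,b]+R\big([A(y)a,b]+[a,A(y)b]\big).$$
Put $a=e_i$ and $b=[e_i,c]$, and sum over $i$. Since $K(A(y))=0$, we get $\partial_yR=R*R$. Taking adjoints and exchanging $x,y$ gives $\partial_xR=-R*R$.

Thus $R$ depends only on $x-y$ and satisfies (1), so it equals $R^\xi(x-y)$ for some $\xi$. This proves the first assertion of Theorem 2.

### 4.2. Obstructions

Let $\mathfrak n=z^{-1}\mathfrak g[z^{-1}]$, graded by pole order. Let $C^n_m$ be the module of alternating $n$-forms on $\mathfrak n$ supported in total pole order $m+n$. The Chevalley–Eilenberg differential is
$$d_{\mathfrak n}:C^n_m\to C^{n+1}_{m-1}.$$
Denote its cohomology by $H^n_m$. It commutes with extension of scalars from $\mathbb C$ to $\Lambda$.

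Let $R$ be skew, but not necessarily a solution. For $\alpha\in\mathfrak n$, let $\tilde\alpha=\alpha+s\alpha$ be the element of $W$ with polar part $\alpha$. Identify $S$ with the alternating form $\langle s\alpha,\beta\rangle$. This identifies skew series $S_m$, homogeneous of degree $m$ in $x,y$, with $C^2_m$.

Define the alternating form
$$F(\alpha,\beta,\gamma)=\langle[\tilde\alpha,\tilde\beta],\tilde\gamma\rangle.$$
By Lemma 2.1(c) and (5),
$$(\Phi(a,b),c)=F\Big(\frac a{z-x_2},\frac b{z-x_3},\frac c{z-x_1}\Big).$$
So the degree $m$ part of $\Phi$ corresponds to the component $F_m\in C^3_m$. Expanding $F$ in $s$ gives
$$F_m=d_{\mathfrak n}S_{m+1}+\sum_{i+j=m}q(S_i,S_j),\tag{11}$$
where $q$ is bilinear and $\operatorname{Aut}(\mathfrak g)$-equivariant.

**Lemma 4.1.** *If $F_j=0$ for all $j<m$, then $d_{\mathfrak n}F_m=0$.*

*Proof.* Let $\{\alpha,\beta\}$ be the polar part of $[\tilde\alpha,\tilde\beta]$. For homogeneous $\alpha,\beta$, it equals $[\alpha,\beta]$ plus terms whose pole order is less than the sum of the pole orders of $\alpha$ and $\beta$.

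The Jacobi identity gives $\sum\langle[\tilde\alpha,\tilde\beta],[\tilde\gamma,\tilde\eta]\rangle=0$, where the sum is cyclic in $\alpha,\beta,\gamma$. Split both brackets along the isotropic decomposition $W\oplus\mathfrak g[[z]]$. We obtain
$$\sum\Big(F(\{\alpha,\beta\},\gamma,\eta)+F(\alpha,\beta,\{\gamma,\eta\})\Big)=0.$$
Take homogeneous arguments of total pole order $m+3$. The lower terms contribute nothing, by hypothesis. What remains is $-d_{\mathfrak n}F_m=0$. ∎

This gives the following **extension step**. Suppose that $S=S_0+\dots+S_m$ has $F_j=0$ for $j<m$, and that the class of $F_m$ in $H^3_m$ vanishes. By (11), we can add a term $S_{m+1}$ so that $F_j=0$ for all $j\le m$.

**Lemma 4.2.** *The space $H^3_m$ can be non-zero only for*

* *$m=3$ in type $A_1$;*
* *$m=1$ in type $A_2$;*
* *$m=0,1$ in type $B_2$;*
* *$m=0$ in all other types.*

*In type $A_2$, it is the sum of the two mutually dual simple modules of highest weights $2\theta+\alpha_1$ and $2\theta+\alpha_2$.*

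*Proof.* We use the Garland–Lepowsky theorem [GL] in the following form. Let $\delta$ be the null root of the untwisted affine root system, and let $\alpha_0=\delta-\theta$. A reduced word $w=s_{i_1}\cdots s_{i_n}$ has inversions $\alpha_{i_1},s_{i_1}\alpha_{i_2},\dots$. Then $H^n(\mathfrak n)$ has one simple summand for each $w$ of length $n$ whose inversions all have positive $\delta$-coefficient. If the inversions sum to $N\delta-\nu$, this summand has total pole order $N$. Up to duality, it has highest weight $\nu$.

For $n=3$ we have $w=s_0s_is_j$ with $i\ne0$, and $m=N-3$. In type $A_1$ the three $\delta$-coefficients are $1,2,3$, so $m=3$.

Assume the rank is at least two. For a root $\beta$ of $\mathfrak g$, the $\delta$-coefficient of $s_0\beta$ is $\langle\beta,\theta^\vee\rangle$. This equals $2$ for $\beta=\theta$ and is at most $1$ otherwise. So the first two inversions have coefficient $1$.

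If $j=0$, the third has coefficient $1-\langle s_i\theta,\theta^\vee\rangle\le1$, because $s_i\theta$ is a positive root. If $j\ne0$, it has coefficient $1$ unless $s_i\alpha_j=\theta$, when the coefficient is $2$. This equality requires rank two and a coefficient $1$ in $\theta$, so it occurs only in types $A_2,B_2$.

In type $A_2$ the admissible words are $s_0s_1s_2$ and $s_0s_2s_1$. The first has inversions $\delta-\theta$, $\delta-\alpha_2$ and $2\delta-\theta$. The second is symmetric to it. ∎

### 4.3. Existence

For $R=u^{-1}+A+Bu+\cdots$ with $u=x-y$, direct substitution shows that the constant term of $\Phi$ is the left side of (2). So the conditions in (a) and (b) are necessary.

Assume they hold. Put $m_0=0$ in case (a) and $m_0=1$ in case (b). Start with $S_m=R_m(x-y)^m$ for $m\le m_0+1$. By (11), $F_j=0$ for $j\le m_0$. By Lemma 4.2, the extension step can be repeated indefinitely. It produces a formal r-matrix with $S(0,0)=A\in V\otimes\Lambda$.

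The normalizing gauge transformation (10) has $\varphi(0)=1$ and $\varphi'(0)=0$, so it preserves $S(0,0)$. By §4.1, the normalized r-matrix is $R^\xi(x-y)$. This proves (a) and (b).

For $\mathfrak{sl}_2$, start with $S=B(x-y)$, where $B=\xi$. The left side of (2) equals $\operatorname{tr}(B)[a,b]=0$, because $B$ is symmetric and $\dim\mathfrak g=3$. If $S$ has only terms of odd degree, (11) shows that $F$ has only terms of even degree. Since $H^3_m=0$ for even $m$, we can complete $S$ to a solution using terms of degrees $3,5,\dots$.

Then $S(z,z)=O(z^3)$, so (10) gives $\varphi=1+O(z^4)$. This transformation preserves $S_0$ and $S_1$, so the normalized solution is $R^\xi(x-y)$. This proves (c). ∎

## 5. Proof of Theorem 3

Here $W$ is spanned by the derivatives $R^{(n)}(z)a$, so it is stable under $d/dz$. Also $a_{(1)}=R(z)a$, and
$$R(z)^*R(z)=-R(-z)R(z)=z^{-2}-X+[B,A]z+O(z^2).\tag{12}$$

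### 5.1. The criterion

We prove that the following are equivalent:

(i) $R(x-y)$ is geometric;

(ii) $fW\subset W$ for some $f=z^{-2}+\sum_{j\ge1}c_jz^j$;

(iii) $AB=BA$.

**(i) ⇒ (ii).** Every Weierstrass ring for $\omega=dz$ contains such an $f$.

**(ii) ⇒ (iii) and (i).** By isotropy and (12),
$$0=\operatorname{res}fR^*R\,dz=c_1+[B,A].$$
Taking traces gives $c_1=0$, and then $[B,A]=0$.

The series $h$ with $hW\subset W$ form a ring stable under differentiation. Its regular elements are constant, by the argument for (8). Since $f''-6f^2$ is regular, it is a constant, which we call $-g_2/2$. Multiplying by $f'$ and integrating gives
$$f'^2=4f^3-g_2f-g_3.$$
So $f$ is the even series $\wp=z^{-2}+\frac{g_2}{20}z^2+\frac{g_3}{28}z^4+\cdots$. The ring $\Lambda[\wp,\wp']$ has basis $\wp^i,\wp^i\wp'$, and these elements have zero residue. It is a Weierstrass ring preserving $W$, so (i) follows from Proposition 3.1.

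**(iii) ⇒ (ii).** For $m\ge2$, the series
$$t_m=\sum_i\big((e_i)_{(1)},(e_i)_{(m-1)}\big)$$
has leading term $d\cdot z^{-m}$. Choose $c_1,c_2,\dots$ successively so that $\operatorname{res}ft_m\,dz=0$ for all $m\geq2$. By (12), $c_1=0$.

The form $\beta(v,w)=\langle fv,w\rangle$ on $W$ is invariant. We show by induction on $m=i+j$ that $\beta(a_{(i)},b_{(j)})=0$. For $m=2$ this follows from (12) and (iii).

For $m\ge3$, define operators $T_i$ by $\beta(a_{(i)},b_{(m-i)})=(T_ia,b)$. The element $[a_{(i)},b_{(j)}]-[a,b]_{(i+j)}$ lies in $W$ and has pole order less than $i+j$. Invariance of $\beta$ and the induction hypothesis therefore give
$$T_{1+j}[a,b]=[T_1a,b]\qquad(1\le j\le m-2).$$
By antisymmetry, $T_2\operatorname{ad}a=(\operatorname{ad}a)T_1$ for all $a$. Hence $KT_1=T_2$ and $KT_2=T_1$. By (9), $T_1$ is scalar. Its trace is $\operatorname{res}ft_m\,dz=0$, so $T_1=0$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, all $T_i$ vanish.

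Thus $fW\subset W^\perp=W$.

### 5.2. The functional equation

Assume these conditions hold. We claim that
$$(\wp(u)-\wp(v))R(u+v)=R(u)R'(v)-R'(u)R(v).\tag{13}$$
Let $D$ be the left side minus the right side. Since $\wp$ is even, the pole at $u+v=0$ cancels. So $D\in\operatorname{End}(\mathfrak g)[[u,v]][(uv)^{-1}]$.

Expand $D$ in powers of $u$. Both sides of (13) have polar part $u^{-2}R(v)+u^{-1}R'(v)$, so $D$ has no negative powers of $u$.

Now expand in powers of $v$, with $u=z$. Each coefficient of $Da$ lies in $W$, because $\wp W\subset W$. Since $W\cap\mathfrak g[[z]]=0$, we get $D=0$.

Adding (13) to the same identity with $u,v$ exchanged gives
$$(\partial_v-\partial_u)[R(u),R(v)]=0.$$
The commutator is therefore a power series in $u+v$. It is also antisymmetric in $u,v$, so it vanishes. Hence all $R_n$ commute.

### 5.3. Solving the equation

The series
$$\psi(u)=e^{-Au}R(u)=u^{-1}-\tfrac12Xu-\tfrac16Yu^2+\cdots$$
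also satisfies (13). Put $\bar\psi(u)=\psi(-u)$.

The coefficient of $v^0$ in (13) gives $\psi''=(2\wp+X)\psi$, and $\bar\psi$ satisfies the same equation. Their Wronskian is therefore constant, and the expansion gives
$$\psi'\bar\psi-\psi\bar\psi'=Y.$$
Setting $v=-u$ in (13) gives $(\psi\bar\psi)'=-\wp'$. Comparing constant terms, $\psi\bar\psi=X-\wp$. This is the second identity in (3). It follows that
$$2\psi'\bar\psi=Y-\wp',\qquad 2\psi\bar\psi'=-Y-\wp'.\tag{14}$$
Hence $\psi'/\psi=(\wp'-Y)/(2(\wp-X))$, which integrates to (4).

Finally, differentiate $\psi\bar\psi=X-\wp$ twice and use $\wp''=6\wp^2-g_2/2$. This gives
$$4\psi'\bar\psi'=g_2-4(\wp^2+X\wp+X^2).$$
Multiplying the two identities (14) now yields
$$\wp'^2-Y^2=4(\wp^3-X^3)-g_2(\wp-X),$$
which is the first identity in (3). ∎

**Example.** For $\mathfrak{sl}_2$, the series $R$ is odd and $A=Y=0$. So every solution has the normal form $R(u)=\sqrt{\wp(u)-X}$. Here $X$ is an arbitrary traceless symmetric $3\times3$ matrix, not necessarily diagonalizable.

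## 6. Proof of Theorem 4

Let $\mathfrak g=\mathfrak{sl}_3$, and write $B(A)=-(1+2K)^{-1}(A*A)$.

**Lemma 6.1.** *The cubic map $A\mapsto[A,B(A)]$ on $V$ is non-zero.*

*Proof.* If $A\in V$ and an operator $B$ satisfy (2), the contraction used in §4.1 shows that $B=B(A)$. For symmetric $B$, equation (2) reads
$$\sum_{\rm cyc}\big(([Aa,Ab],c)+([Ba,b],c)\big)=0.\tag{15}$$
In this proof we use the trace form, and put $(a\wedge b)c=(b,c)a-(a,c)b$. Let
$$A_1=e_{12}\wedge e_{13},\qquad A_2=e_{23}\wedge e_{21},\qquad A_3=e_{21}\wedge e_{31}.$$
Each of $A_1$, $A_2$, $A_3$ and $A_2+A_3=(e_{23}-e_{31})\wedge e_{21}$ is a wedge of commuting elements. Each therefore lies in $V$ and satisfies (15) with $B=0$.

*The sum $A_1+A_2$.* Define $B'$ by $B'e_{31}=-e_{23}$ and $B'e_{32}=-e_{13}$, with $B'=0$ on the other root vectors and on diagonal matrices. The form (15) then has weight $\varepsilon_1+\varepsilon_2-2\varepsilon_3$. So it suffices to test it on $(e_{31},e_{32},h)$ with $h=\operatorname{diag}(h_1,h_2,h_3)$. The $A$-terms give $h_2-h_1$ and the $B$-terms give $h_1-h_2$. Hence $B(A_1+A_2)=B'$.

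*The sum $A_1+A_3$.* Write $\mathfrak g=\mathfrak s\oplus\mathbb Ch_0\oplus\mathfrak p$. Here $\mathfrak s$ is the $\mathfrak{sl}_2$ on the indices $2,3$, $h_0=\operatorname{diag}(2,-1,-1)$, and $\mathfrak p=\langle e_{12},e_{13},e_{21},e_{31}\rangle$. Let $B''$ act on these summands by $0$, $2$ and $-\frac12$.

The operator $A_1+A_3$ kills $\mathfrak s\oplus\mathbb Ch_0$ and has square $-1$ on $\mathfrak p$. It commutes with $\operatorname{ad}\mathfrak s$ and anticommutes with $\operatorname{ad}h_0$. Up to order, the only triples with non-zero terms in (15) have $a,b\in\mathfrak p$ and $c\in\mathfrak s\oplus\mathbb Ch_0$. The sum is $(1-1+0)([a,b],c)$ for $c\in\mathfrak s$, and $(-1-1+2)([a,b],c)$ for $c=h_0$. Hence $B(A_1+A_3)=B''$.

Take $A=A_1+A_2+A_3$. Since $B(\cdot)$ is quadratic, $B=B(A)=B'+B''$. Then
$$Ae_{12}=e_{23}-e_{31},\quad Be_{12}=-\tfrac12e_{12},\quad Be_{23}=0,\quad Be_{31}=-\tfrac12e_{31}-e_{23}.$$
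Thus $[A,B]e_{12}=-\frac32e_{23}\ne0$. ∎

By Theorem 3, this $A$ is not in $Z(\mathbb C)$, although it satisfies (2). So the cubic equations in Theorem 2(b) are needed in type $A_2$.

*Proof of Theorem 4.* Work over the polynomial ring $\mathbb C[V]$, with the tautological element $S_0=A$. Since $C^4_{-1}=0$ and $H^3_0=0$, the map $d_{\mathfrak n}:C^2_1\to C^3_0$ is onto. Using an $SL_3$-equivariant right inverse, choose $S_1$ so that $F_0=0$. Then $S_1$ is quadratic and equivariant in $A$. By Lemma 4.1, the class of $F_1$ defines an equivariant cubic map $V\to H^3_1$.

Let $I$ be the ideal generated by the coordinates of this map and by all monomials of degree four. The ring $\Lambda=\mathbb C[V]/I$ is local Artinian. Over $\Lambda$ the class of $F_1$ vanishes, and by Lemma 4.2 there are no further obstructions. As in §4.3, $R^A(x-y)$ is a formal r-matrix over $\Lambda$.

By Lemma 4.2, every simple constituent of the cubic part of $I$ has highest weight $2\theta+\alpha_1$ or $2\theta+\alpha_2$. By Lemma 6.1, the entries of $[A,B(A)]$ span a non-zero quotient of $(\operatorname{End}\mathfrak g)^*$. All weights of that module are at most $2\theta$, so these entries do not all lie in $I$.

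Thus $[A,B]\ne0$ over $\Lambda$, and the r-matrix is not geometric by Theorem 3. The entries of $[A,B]$ vanish on $Z_{\rm red}$ but not on $Z$, so $Z$ is non-reduced. ∎

For $\mathfrak{sl}_2$ there is no such example, since $A=0$. I do not know whether one exists for the other simple Lie algebras.

## 7. Proof of Corollary 5

Given a quadruple, take the unique formal parameter $z$ at $p$ with $\omega=dz$, and choose an isomorphism $\widehat{\mathcal A}_p\cong\mathfrak g[[z]]$. By [BG, §6], $W=\Gamma(E\setminus p,\mathcal A)$ is an isotropic complement to $\mathfrak g[[z]]$, and its formal r-matrix is the expansion of $\rho$. Since $W$ is a module over $\Gamma(E\setminus p,\mathcal O_E)$, the proof of Proposition 3.1 shows that we have a framed datum.

Conversely, a framed datum over $\mathbb C$ satisfies conditions 1 and 3 directly. For condition 2, note that $\mathcal A$ is torsion free because $H^0(\mathcal A)=0$. The map $\mathcal A\to\mathcal A^\vee$ given by the pairing is an isomorphism near $p$. So it is injective with cokernel of finite length. By Serre duality $\mathcal A^\vee$ is acyclic, so this cokernel is zero.

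Hence all fibres over the smooth locus have non-degenerate Killing form. Semisimple Lie algebras are rigid and the smooth locus is connected, so these fibres are all isomorphic to $\mathfrak g$.

By Theorem 1, isomorphism classes of quadruples therefore correspond to gauge classes of formal r-matrices. By Theorem 2, each class has a representative in $Z(\mathbb C)$. By (10), a gauge transformation between two such representatives is constant. This gives the bijection with $\operatorname{Aut}(\mathfrak g)$-orbits.

Theorem 1, applied over $\mathbb C[Z_{\rm red}]$, gives the flat family. The formulas for $\rho$, $g_2$ and $g_3$ follow from (4) and (3). ∎

## References

[Ab] R. Abedin, *Geometrization of solutions of the generalized classical Yang–Baxter equation and a new proof of the Belavin–Drinfeld trichotomy*, Ann. Inst. Fourier 76 (2026), 829–906. Numbering as in arXiv:2107.10722.

[AB] R. Abedin, I. Burban, *Algebraic geometry of Lie bialgebras defined by solutions of the classical Yang–Baxter equation*, arXiv:2012.05678.

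[BD1] A. Belavin, V. Drinfeld, *Solutions of the classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 16 (1982).

[BD2] A. Belavin, V. Drinfeld, *The classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 17 (1983).

[BG] I. Burban, L. Galinat, *Torsion free sheaves on Weierstraß cubic curves and the classical Yang–Baxter equation*, arXiv:1612.04586.

[BH] I. Burban, T. Henrich, *Vector bundles on plane cubic curves and the classical Yang–Baxter equation*, arXiv:1202.5738.

[GL] H. Garland, J. Lepowsky, *Lie algebra homology and the Macdonald–Kac formulas*, Invent. Math. 34 (1976), 37–76.

[Kr] I. Krichever, *Elliptic solutions of the Kadomtsev–Petviashvili equation and integrable systems of particles*, Funct. Anal. Appl. 14 (1980).

[P1] A. Polishchuk, *Geometrization of trigonometric solutions of the associative and classical Yang–Baxter equations*, arXiv:2006.06101.

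[P2] A. Polishchuk, *$A_\infty$-structures associated with pairs of 1-spherical objects and noncommutative orders over curves*, arXiv:1805.11727.

[Q] *A simple necessary and sufficient condition for Yang–Baxter integrability*, arXiv:2607.29660.

[Ra] Yu. Razmyslov, *Identities of Algebras and their Representations*, Amer. Math. Soc., 1994.
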